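# Deciding Inclusion for Unambiguous Automata on Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** On finite trees, unambiguous automata can be compared in polynomial time, whereas nondeterministic automata require exponential time. We show that on infinite trees the complexity of comparing unambiguous automata lies strictly in between. Inclusion of an arbitrary parity tree automaton in a $k$-ambiguous one is decidable in time $n^{O(k\log n)}$. Conversely, for every fixed $k\ge1$, already universality of $k$-ambiguous Büchi tree automata requires time $n^{\Omega(k\log n/\log\log n)}$. The lower bound needs no complexity-theoretic assumption, so these problems are not in P. Both bounds also hold over thin trees, and the algorithm extends to coalgebra automata for analytic functors. The proof uses markings to pass from all trees to thin ones, and then constructs a test set with quasi-polynomially many generators.

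## 1 Introduction

**Background and Motivation.** An automaton is *$k$-ambiguous* if no input has more than $k$ accepting runs, and *unambiguous* if this holds for $k=1$. Much of the interest in these automata is algorithmic. On finite words, equivalence is PSPACE-complete in general, but Stearns and Hunt [SH85] decide it in polynomial time for every fixed $k$. Seidl [Sei90] proves the same for finite trees, where the general problem is EXPTIME-complete. Both proofs count runs.

On infinite objects, acceptance is determined in the limit and counting does not apply directly. Even for unambiguous Büchi word automata, the published polynomial algorithms cover only subclasses [BL10, IL12]; see also the survey [Col15]. For infinite trees, research has concentrated on expressive power. Some regular languages have no unambiguous automaton [CLNW10], unambiguous languages have unbounded parity index [Skr18], and the degrees of ambiguity form a strict hierarchy [RT21]. On *thin* trees, those with countably many branches, every automaton can be made unambiguous [Skr16]. Chernev, Cîrstea, Hansen and Kupke [CCHK25] extend this to thin coalgebras for analytic functors, with quantitative model checking [CK23] in mind.

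These results leave open whether unambiguity makes automata on infinite trees easier to compare. We know of no published bound for inclusion, equivalence or universality below the exponential one that holds for all automata.

**Contributions.** We determine the complexity of these problems up to a factor $\log\log n$ in the exponent.

- Inclusion of a parity tree automaton in a $k$-ambiguous one is decidable in time $n^{O(k\log n)}$ (Theorem 7.1). This covers equivalence and universality.
- Universality of $k$-ambiguous Büchi tree automata requires time $n^{\Omega(k\log n/\log\log n)}$, unconditionally (Theorem 7.2). Thus Seidl's theorem fails on infinite trees, even for $k=1$ and even on thin trees.
- The algorithm applies to coalgebra automata for analytic functors. Over thin coalgebras it only needs bounded ambiguity on thin coalgebras, so it applies to the automata constructed in [CCHK25] (Corollary 7.3).

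The upper bound has two parts. In Sections 3 and 4 we show that it suffices to consider trees that are thin apart from copies of finitely many fixed subtrees. The tool is an existence theorem for markings of arbitrary trees. In Section 5 we reduce further to a test set on which runs can be counted. The main point is that rejection along a branch is forced by $O(k\log n)$ loops of the automaton, and that this number does not grow when branches are nested. Section 6 gives the reduction for the lower bound, and Section 7 derives the main results.

We close with an example of what changes in the limit. A server spawns infinitely many workers, each of which executes a finite tree. Take three properties of workers, checked by deterministic bottom-up automata, and let $g_i$ say that infinitely many workers violate the $i$-th property. Then $g_1\lor g_2\lor g_3$ is the disjoint union of
$$g_1\land\neg g_2,\qquad g_2\land\neg g_3,\qquad g_3\land\neg g_1,\qquad g_1\land g_2\land g_3 .$$
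Each case has an unambiguous automaton that checks at most two properties of any one worker; in the last case it waits for the three violations in turn. Yet the union accepts all executions exactly when no worker has all three properties. Section 6 amplifies this saving, and Section 5 limits how far it can go.

## 2 Preliminaries

### 2.1 Trees and Contexts

Trees are ordered, finite or infinite, and labelled by a finite ranked alphabet. Arities are bounded by a constant throughout. A *branch* is an infinite downward path, starting at any node. A tree is *thin* if it has countably many branches, and *regular* if it has finitely many distinct subtrees.

A *context* is a tree with one hole, which is not the root. The path to the hole is its *spine*, and the subtrees hanging off the spine are its *side trees*. A *one-step* context has the form $\sigma(t_1,\dots,\Box,\dots,t_r)$. Plugging gives products $uv$ and $ut$, infinite products $u_0u_1\cdots$, and powers $u^\omega$. Logarithms are binary.

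### 2.2 Automata and Types

A *parity automaton* is a tuple $\mathcal B=(Q,\delta,Q_I,\Omega)$, where $\delta(q)$ is a set of transitions $\sigma(q_1,\dots,q_r)$ and $\Omega\colon Q\to\{0,\dots,|Q|+1\}$. A *run from $q$* labels a tree with states, has $q$ at the root, respects $\delta$, and on every branch has an even largest priority among those occurring infinitely often. It is *accepting* if $q\in Q_I$. A run *from $S\subseteq Q$* is a run from some state in $S$. A *Büchi* automaton uses only priorities 1 and 2. Size counts states and transitions.

The *type* $\mathrm{tp}(t)$ of a tree is the set of states from which it has a run. For a context $u$, write $p\xrightarrow{u,i}q$ if $u$ has a partial run with $p$ at the root, $q$ at the hole, and largest priority $i$ on the spine, the hole excluded. We omit $i$ when it is irrelevant, and speak of a *$u$-loop* when $p=q$. The type $\mathrm{tp}(u)$ is the set of these triples $(p,i,q)$. The type of a finite or infinite product depends only on the types of its factors.

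### 2.3 Coherent Algebras and Markings

We use the notions of [CCHK25], specialised to trees. A finite *coherent algebra* consists of a finite set $C$, an operation $\sigma\colon C^r\to C$ for each letter of arity $r$, and a map $\gamma$ from streams of one-step contexts over $C$ to $C$, such that
$$\gamma(u_0u_1u_2\cdots)=u_0(\gamma(u_1u_2\cdots)).$$
We call it *rational* if every set $\gamma^{-1}(c)$ is $\omega$-regular.

A branch, together with values in $C$ for the nodes hanging off it, determines a stream. A *marking* of a tree is a labelling $\mu$ by elements of $C$ such that:

- **(M1)** $\mu(x)=\sigma(\mu(x_1),\dots,\mu(x_r))$ whenever $x$ has letter $\sigma$ and children $x_1,\dots,x_r$;
- **(M2)** for every branch starting at a node $x$, the stream determined by $\mu$ has $\gamma$-value $\mu(x)$.

Given (M1), coherence shows that (M2) holds for a branch as soon as it holds for some tail of it.

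The *automaton algebra* of $\mathcal B$ has carrier $\mathcal P(Q)$. The set $\sigma(c_1,\dots,c_r)$ consists of the states having a transition $\sigma(q_1,\dots,q_r)$ with all $q_j\in c_j$. The $\gamma$-value of a stream consists of the states that start a sequence of transitions along it which satisfies the parity condition and whose side states belong to the side values. This algebra is coherent and rational, and $\mathrm{tp}$ commutes with its operations.

### 2.4 Results Used

Besides Ramsey's theorem and the time hierarchy theorem, we use the following.

- **(F1)** Every nonempty MSO-definable set of trees contains a regular tree [Rab72].
- **(F2)** Parity games of size $n$ can be solved, with positional winning strategies, in time $n^{O(\log n)}$ [CJKLS17].
- **(F3)** If $e_1,\dots,e_r$ are distinct $N\times N$ Boolean matrices with $e_ie_j=e_{\max(i,j)}$ for all $i,j$, then $r\le (N^2+N+2)/2$ [Jec21].

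## 3 Markings of Arbitrary Trees

A thin tree has exactly one marking [Skr16, CCHK25]. In this section we prove existence for all trees, in a form that lets us restrict the values at each node. Fix a rational coherent algebra $C$.

**Definition 3.1.** A *closed family* on a tree assigns a nonempty set $H_x\subseteq C$ to every node $x$, such that:

1. the operation at $x$ maps $H_{x_1}\times\dots\times H_{x_r}$ into $H_x$;
2. for every branch starting at $x$ and every choice of side values from $H$, the $\gamma$-value lies in $H_x$.

**Theorem 3.2.** *Every closed family $H$ contains a marking, that is, a marking $\mu$ with $\mu(x)\in H_x$ for all $x$.*

The case $H_x=C$ is the existence of consistent markings, conjectured by Bilkowski and Skrzypczak [BS13]. We need the relative form as a step towards the algorithm. The following lemma borrows the method of minimal sets from tame congruence theory [HM88].

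**Lemma 3.3.** *Let $M$ be a monoid of maps on a finite set $U$ with $|U|\ge2$. If every map in $M$ has a fixed point, then $U$ has an $M$-invariant preorder in which every element is strictly above or strictly below some other element.*

*Proof.* The hypothesis passes to quotients with at least two elements, and the conclusion pulls back from them. So we may assume that the only invariant equivalences on $U$ are equality and the full relation.

Choose an idempotent $r\in M$ whose image $N$ is as small as possible subject to $|N|\ge2$. Then $K=\{rc|_N: c\in M\}$ is a monoid of maps on $N$, each with a fixed point. A $K$-invariant preorder $R$ on $N$ extends to an $M$-invariant preorder on $U$ by
$$x\mathrel{\widehat R}y\iff (rcx)\mathrel R(rcy)\ \text{ for all }c\in M.$$
This extension takes equivalences to equivalences. Hence $N$, too, has only the two trivial invariant equivalences.

Let $I$ be the ideal of non-bijective members of $K$. If $rc|_N\in I$ is idempotent, then $rcr$ is idempotent with image smaller than $N$, so it is constant. Every sufficiently long product of members of $I$ has an idempotent factor and is therefore constant. Now consider the invariant equivalence "$gx=gy$ for all $g\in I$". If it were equality, products of any given length would separate points. So it is full, and $I$ consists of constants.

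The group $K\setminus I$ has more than one orbit, since its average number of fixed points exceeds 1. The partition into one orbit and its complement is $K$-invariant, so it is equality. Thus $N=\{0,1\}$ and the group is trivial.

It follows that the order $0<1$ is $K$-invariant. Let $\le$ be its extension to $U$. The invariant equivalence ${\le}\cap{\ge}$ is not full, so $\le$ is a partial order. The connected components of this order form an invariant equivalence other than equality. Hence the order is connected, which proves the lemma. ∎

*Proof of Theorem 3.2.* Suppose some closed family contains no marking. The sets $H_x$ are finite, so the intersection of a chain of closed families is a closed family. We may therefore take $H$ minimal under pointwise inclusion. By rationality, the statement "$H$ is a minimal closed family on $t$ and contains no marking" is MSO-definable. By (F1), we may assume that the labelled tree $(t,H)$ is regular.

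Put two nodes in the same *class* if their labelled subtrees are equal. There are finitely many classes $v$, each with a set $H_v$. Let $M(v,w)$ be the set of maps $H_w\to H_v$ induced by finite downward paths from class $v$ to class $w$, with side values from $H$. These sets contain the identities and are closed under composition. Every map in $M(v,v)$ has a fixed point: repeat its path and side values forever, and take the $\gamma$-value.

*Step 1: partial markings.* A *partial marking at $x$* has a set of *inner* nodes in the subtree at $x$, closed under ancestors within that subtree. Its *exits* are the non-inner children of inner nodes, or $x$ itself if no node is inner. It assigns values from $H$ to inner nodes and exits, so that (M1) holds at inner nodes and (M2) holds on branches of inner nodes.

Fix a depth $d$ and a choice $g$ of an element $g_v\in H_v$ for every class $v$. Let $H'_x$ be the set of values at $x$ of those partial markings at $x$ whose exits all have depth greater than $d$ and carry the value chosen by $g$. Cutting at a sufficiently large finite depth shows that $H'_x\ne\emptyset$.

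The family $H'$ is closed. For condition 1, glue the partial markings of the children. For condition 2, glue those of the side nodes, and label each node of the branch by the $\gamma$-value of its tail. Any branch of inner nodes either stays on this branch or has a tail in one of the glued pieces, so (M2) holds.

By minimality, $H'=H$. Taking $d$ to be the depth of $x$, every element of $H_x$ is the value of a partial marking at $x$ whose exits lie strictly below $x$ and carry the values chosen by $g$.

*Step 2: a candidate marking.* Let $g^0,g^1,\dots$ list every choice infinitely often. Give the root any value from $H$ and regard it as an exit. At stage $l$, extend the labelling below every current exit by Step 1, using $g^l$. In the limit we obtain a labelling $\mu$ of all nodes, contained in $H$ and satisfying (M1).

A branch through finitely many exits satisfies (M2). Any other branch passes, for every choice $g$, through infinitely many nodes that carry the value chosen by $g$.

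*Step 3: the remaining branches.* Fix a branch of the second kind. By Ramsey's theorem, we can select infinitely many of its nodes with a common class $v$ and a common value $u$, such that the segment between any two of them, with side values $\mu$, induces the same map $e\in M(v,v)$. Then $e$ is idempotent and $u\in U:=e(H_v)$. By coherence, the $\gamma$-value of the tail at a selected node also lies in $U$. So (M2) follows if $|U|=1$.

Suppose $|U|\ge2$. Apply Lemma 3.3 to $\{ec|_U:c\in M(v,v)\}$. Reversing the preorder if necessary, we obtain $u'\in U$ with $u<u'$. Preorder each $H_w$ by
$$x\preceq y\iff ecx\le ecy\ \text{ for all }c\in M(v,w),$$
and choose a maximal element $g_w\in H_w$. Between two selected nodes, the branch passes through a node of some class $w$ with value $g_w$. Hence $e=c_1c_2$ with $c_1\in M(v,w)$, $c_2\in M(w,v)$ and $c_2u=g_w$.

Invariance of $\le$ gives $c_2u\preceq c_2u'$, and maximality gives $c_2u'\preceq c_2u$. Taking $c=c_1$ yields $u'\le u$, a contradiction. So $\mu$ is a marking contained in $H$, contrary to the choice of $H$. ∎

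## 4 From All Trees to Thin Trees

In this section and the next, fix parity automata $\mathcal A$ and $\mathcal B=(Q,\delta,Q_I,\Omega)$ of total size $n\ge2$, and a number $k\ge1$. Unless stated otherwise, runs and types refer to $\mathcal B$.

An *annotated tree* is a tree together with a run of $\mathcal A$. Its *sort* is the state of $\mathcal A$ at the root, and a sort is *initial* if this state is initial. The automaton $\mathcal B$ ignores annotations. An annotated context has a *profile* $(a,j,a')$, consisting of its root sort, the largest priority of $\mathcal A$ on its spine (the hole excluded), and its hole sort. A *constructor* combines annotated trees by a transition of $\mathcal A$. An infinite product is *admissible* if the sorts match and the parity condition of $\mathcal A$ holds on its spine.

**Definition 4.1.** Given a finite set $\Gamma_0$ of annotated trees, let $\mathbb X$ be the least class that contains $\Gamma_0$ and is closed under constructors and under admissible products of contexts with side trees in $\mathbb X$. We call these *contexts over $\mathbb X$*, and write $\mathbb X_a$ for the trees of sort $a$ in $\mathbb X$. The set $\Gamma_0$ is *full* if every sort of an annotated tree is the sort of a member of $\Gamma_0$.

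For $\Gamma_0=\emptyset$, the class $\mathbb X$ consists of the thin annotated trees. Indeed, both operations preserve thinness. Conversely, in a tree outside $\mathbb X$, the nodes whose subtrees are outside $\mathbb X$ form a nonempty tree with no leaves and no isolated branches, which has uncountably many branches.

**Proposition 4.2.** *Suppose that $\Gamma_0$ is full and $\mathcal B$ is $k$-ambiguous. If $\mathcal B$ accepts all trees of initial sort in $\mathbb X$, then $L(\mathcal A)\subseteq L(\mathcal B)$.*

*Proof.* Let $t$ be an annotated tree of initial sort. For a node $x$ of sort $a$, put $H_x=\{\mathrm{tp}(s):s\in\mathbb X_a\}$. By fullness and Definition 4.1, this is a closed family in the automaton algebra. Theorem 3.2 gives a marking $\mu$ contained in it. By assumption, the value at the root meets $Q_I$.

Call a labelling $\rho$ of $t$ by states *guided* if it respects $\delta$, has an initial state at the root, and satisfies $\rho(x)\in\mu(x)$ for all $x$. By (M1), every state in $\mu(x)$ can be continued below $x$ in this way. In particular, a guided labelling exists.

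There are at most $k$ guided labellings. Otherwise, $k+1$ of them have distinct restrictions to the nodes of depth at most $d$, for some $d$. Replace the subtree at each node $x$ of depth $d$ by a tree in $\mathbb X$ of the same sort and of type $\mu(x)$. All $k+1$ restrictions extend to accepting runs on the resulting tree, which is impossible.

Hence there is a depth $d$ such that guided labellings agreeing up to depth $d$ are equal. Take a guided labelling $\rho$, a branch, and a node $x$ on it of depth at least $d$. By (M2), the state $\rho(x)$ starts a sequence of transitions along the branch that satisfies the parity condition and has its side states in $\mu$. Extend this sequence to a guided labelling that differs from $\rho$ only strictly below $x$. That labelling equals $\rho$. So $\rho$ satisfies the parity condition on every branch and is an accepting run. ∎

## 5 From Thin Trees to a Test Set

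We now fix any $\Gamma_0$ with at most $n$ members, whose sorts and types are known. We construct a set $\mathbb G\subseteq\mathbb X$, generated by constructors alone, that can replace $\mathbb X$. The algorithms store only sorts, profiles and types, never the trees themselves. Put
$$m=4k(\lceil2\log n\rceil+1)+1 .$$

### 5.1 The Test Set

A *pattern* of a tree consists of its sort and at most $m$ states from its type. A pattern of a context consists of its profile and at most $m$ triples from its type.

**Lemma 5.1.** *In time $n^{O(m)}$ one can compute a set $\Gamma\subseteq\mathbb X$ and a set $\Pi$ of contexts with side trees in $\Gamma$, such that every pattern of a tree in $\mathbb X$ is a pattern of a member of $\Gamma$, and every pattern of a context over $\mathbb X$ is a pattern of a member of $\Pi$.*

The proof is a saturation argument, given in Appendix A.

A *loop pattern* $T$ consists of a profile $(a,j,a)$ with $j$ even and fewer than $m$ triples of the form $(q,i,q)$. Let $N_T$ be the set of contexts over $\mathbb X$ that have this pattern, and let $\Pi_T=\Pi\cap N_T$. The set $N_T$ is closed under finite products, and its infinite products lie in $\mathbb X_a$.

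**Definition 5.2.** A finite product $f$ of members of $\Pi_T$ is *generic* for $T$ if $\mathrm{tp}(ff)=\mathrm{tp}(f)$ and, for every $u\in\Pi_T$, some power of $fuf$ has the same type as $f$.

**Lemma 5.3.** *If $\Pi_T\neq\emptyset$, then the type of a generic context $f_T$ can be computed in time polynomial in $n$ and $|\Pi_T|$.*

This follows from (F3); see Appendix A.

**Definition 5.4.** The *test set* $\mathbb G$ is the closure under constructors of $\Gamma\cup\{f_T^\omega:\Pi_T\ne\emptyset\}$.

### 5.2 Few Loops Force Rejection

Call $S\subseteq Q$ *$k$-bounded at $a$* if every tree in $\mathbb X_a$ has at most $k$ runs from $S$. Call a context $e$ *idempotent at $a$* if it has a profile $(a,j,a)$ with $j$ even and $\mathrm{tp}(ee)=\mathrm{tp}(e)$. By Ramsey's theorem, every admissible product has the same sort and type as some $xe^\omega$, where $x$ and $e$ are finite products of its factors and $e$ is idempotent.

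For $k=1$, the next lemma rests on the fact that tournaments have dominating sets of logarithmic size. For general $k$ we use the sampling argument of Clarkson [Cla95].

**Lemma 5.5.** *Let $S$ be $k$-bounded at $a$, and let $e$ be a context over $\mathbb X$ that is idempotent at $a$. If $e^\omega$ has no run from $S$, then there is a loop pattern $T$ with $e\in N_T$ such that no tree*
$$e\,g_0\,e\,g_1\,e\,g_2\cdots\qquad(g_l\in N_T)$$
*has a run from $S$.*

*Proof.* For a state $q$ with an $e$-loop, let $\pi(q)$ be the least priority of such a loop. A *lasso* is a pair $(p,q)$ of states that both have $e$-loops, where $s\xrightarrow{e}p$ for some $s\in S$.

For a set $D$ of lassos, let $N_D$ consist of the contexts over $\mathbb X$ that have the profile of $e$ and the triple $(q,\pi(q),q)$ for every state $q$ occurring in $D$. This set contains $e$ and is closed under finite products. A lasso $(p,q)$ *survives* $D$ if there are $x,z\in N_D$ with
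$$p\xrightarrow{x}q,\qquad q\xrightarrow{z,i}q,\qquad i\text{ even},\quad i\ge\pi(q).$$
A lasso that survives $D$ also survives every subset of $D$.

*Claim 1: no member of $D$ survives $D$.* Suppose $(p,q)\in D$ survives, with witnesses $x,z$. If $p\ne q$, then $x$ has loops at both $p$ and $q$. So $e\,x^{k+1}z^\omega$ has $k+1$ runs from $S$, according to the copy of $x$ on which the run moves from $p$ to $q$. If $p=q$, then $\pi(q)$ is odd, because $e^\omega$ has no run from $S$. So $z$ has loops at $q$ with distinct priorities $\pi(q)<i$. Using the first loop once and the second everywhere else gives infinitely many runs on $ez^\omega$. Both cases contradict $k$-boundedness.

*Claim 2: there are no $k+1$ distinct lassos each of which survives the set of the other $k$.* Suppose $(p_l,q_l)$, for $0\le l\le k$, are such lassos, with witnesses $x_l,z_l$. Put $x=x_0\cdots x_k$ and $z=z_0\cdots z_k$. For $h\ne l$, the contexts $x_h$ and $z_h$ have loops at $p_l$ and $q_l$ with priorities $\pi(p_l)$ and $\pi(q_l)$. Hence $p_l\xrightarrow{x}q_l$, and $z$ has a loop of even priority at $q_l$. This gives a run from $S$ on $exz^\omega$ that is in $p_l$ after $e$ and in $q_l$ after $ex$. These $k+1$ runs are distinct, a contradiction.

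*Choosing $D$.* Start with $D=\emptyset$, and let $W$ be the set of lassos that survive $D$. If $|W|\le2k$, add $W$ to $D$. By Claim 1, no lasso survives afterwards.

Otherwise, choose uniformly a $2k$-element set $E\subseteq W$ and an element $\lambda\in E$. By Claim 2, at most $k$ members of $E$ survive the rest of $E$. So $\lambda$ survives $E\setminus\{\lambda\}$ with probability at most $1/2$. By averaging, some $D'\subseteq W$ of size $2k-1$ is survived by at most half of $W\setminus D'$. By Claim 1, adding $D'$ to $D$ at least halves $W$.

There are at most $n^2$ lassos. We thus reach a set $D$ of size at most $2k(\lceil2\log n\rceil+1)$ that no lasso survives. Fewer than $m$ states occur in it, so $N_D=N_T$ for a loop pattern $T$.

*Excluding runs.* Suppose $eg_0eg_1\cdots$ has a run from $S$, where $g_l\in N_D$. Then so does $e^{n+1}g_0e^{n+1}g_1\cdots$. In block $l$, two of the $n+1$ positions that follow a copy of $e$ carry the same state $q_l$. Mark the first of them. The state $q_l$ has an $e$-loop, and between the two positions the run meets a priority of at least $\pi(q_l)$.

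Let $i$ be the largest priority occurring infinitely often on the spine, and let $q$ occur infinitely often among the $q_l$. Choose $0<l<l'$ with $q_l=q_{l'}=q$ such that the largest priority between the marks in blocks $l$ and $l'$ is $i$. Then $i$ is even and $i\ge\pi(q)$. The two segments between the marks in blocks $0$, $l$ and $l'$ show that the lasso $(q_0,q)$ survives $D$, a contradiction. ∎

### 5.3 Completeness of the Test Set

**Theorem 5.6.** *Let $S$ be $k$-bounded at $a$. If every tree of sort $a$ in $\mathbb G$ has a run from $S$, then so does every tree in $\mathbb X_a$.*

*Proof.* Call a set satisfying both hypotheses a *cover at $a$*. Call $t\in\mathbb X_a$ *good* if it has a run from every cover at $a$. Goodness depends only on sort and type, and all trees in $\mathbb G$ are good. We take $\Gamma\supseteq\Gamma_0$, as the construction in Appendix A does. It then suffices to show that both operations of Definition 4.1 preserve goodness.

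*Constructors.* Let $\sigma$ be a constructor with result sort $a$, let $t_1,\dots,t_r$ be good arguments for it, and let $S$ be a cover at $a$. We show by induction on $l$ that
$$\sigma(t_1,\dots,t_l,s_{l+1},\dots,s_r)$$
has a run from $S$ for all $s_{l+1},\dots,s_r\in\mathbb G$ of the right sorts. For $l=0$, this holds because $S$ is a cover.

For the step, let $S'$ be the set of states reachable from $S$ at the hole of $\sigma(t_1,\dots,t_l,\Box,s_{l+2},\dots,s_r)$. Distinct runs from $S'$ extend to distinct runs from $S$, so $S'$ is $k$-bounded at the sort of the hole. By the induction hypothesis it is a cover. Hence $t_{l+1}$ has a run from $S'$, as required.

In particular, a context with good side trees maps good trees to good trees.

*Infinite products.* By the Ramsey factorisation, it remains to show that $e^\omega$ is good when $e$ is idempotent at $a$ and has good side trees. Suppose that $e^\omega$ has no run from a cover $S$. Let $T$ be given by Lemma 5.5. Since $e\in N_T$, Lemma 5.1 gives $\Pi_T\neq\emptyset$. Put $f=f_T$.

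The tree $f^\omega$ and the side trees of $f$ lie in $\mathbb G$. Hence $e\,f^{n+2}e\,f^\omega$ is good and has a run from $S$. Looking at repeated states in this run, and using $\mathrm{tp}(ff)=\mathrm{tp}(f)$, we find $s\in S$ and states $p,p',q',q$ with
$$s\xrightarrow{ef}p,\qquad p\xrightarrow{f}p,\qquad p\xrightarrow{f}p'\xrightarrow{e,i'}q'\xrightarrow{f}q,\qquad q\xrightarrow{f,i}q,$$
where $i$ is even.

Adding the triple $(p',i',q')$ to $T$ gives a pattern of $e$. By Lemma 5.1, some $u\in\Pi_T$ has this triple as well. Put $g=fuf$. Since $f$ is generic, $\mathrm{tp}(g^r)=\mathrm{tp}(f)$ for some $r\ge2$. Fix the following partial runs:

- $\eta$ on $ef$, from $s$ to $p$;
- $\alpha$ on $g^r$, from $p$ to $p$;
- $\theta$ on $g$, from $p$ to $q$, crossing $u$ with the triple $(p',i',q')$;
- $\beta$ on $g^r$, from $q$ to $q$, with largest priority $i$.

For every $l\ge0$, the labelling $\eta\,\alpha^l\theta\,\beta^\omega$ is a run from $S$ on the same tree $efg^\omega\in\mathbb X_a$. By $k$-boundedness two of them coincide, say for $l<l'$. On copy number $l'r+1$ of $g$, the second run uses $\theta$, while the first uses the last of the $r$ segments of $\beta$. Therefore $\beta$ ends with $\theta$.

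In this last segment, replace $u$ by $e$, keeping the triple $(p',i',q')$. This gives a loop of priority $i$ at $q$ on $g^{r-1}fef$. Consequently, there is a run from $S$ on
$$ef\cdot fef\cdot(g^{r-1}fef)^\omega\;=\;e\,(ff)\,e\,(fg^{r-1}f)\,e\,(fg^{r-1}f)\cdots .$$
All bracketed factors on the right lie in $N_T$. This contradicts the choice of $T$. ∎

The test set can be checked by counting runs, as in [SH85, Sei90]. The details are in Appendix A.

**Lemma 5.7.** *If $Q_I$ is $k$-bounded at every initial sort, then one can decide in time $n^{O(m)}$ whether $\mathcal B$ accepts all trees of initial sort in $\mathbb G$.*

## 6 From Machines to Automata

We now encode a computation by a finite tree in which long strings have to be copied correctly. The automaton cannot store a whole string, but it can store a few linear functions of it. We show that this suffices to recognise unambiguously that infinitely many trees in a sequence contain a copying error.

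The quadratic saving below is in the spirit of the separations for unambiguous certificates in query complexity [GPW18, BBGJK21, Pab26]. Obtaining unconditional bounds for tree automata from the time hierarchy theorem follows [SW15].

### 6.1 Unique Certificates

Let $\ell\ge2$ and $\lambda=\lceil2\log\ell\rceil$. Let $\mathbb F$ be the field with $2^\lambda$ elements, and let $E=\mathbb F^{\ell\times\ell}$. A set $Y\subseteq E$ *passes* a subspace if it is contained in it, and *fails* it otherwise.

**Lemma 6.1.** *In time $2^{O(\ell\lambda)}$ one can construct a family of certificates with the following properties. A certificate is a list $W_0,W_1,\dots,W_r$ of subspaces of $E$ of codimension at most $4\ell$, where $1\le r=O(\ell^2)$. Say that $Y$ satisfies it if $Y$ passes $W_0$ and fails each of $W_1,\dots,W_r$. Then every $Y\not\subseteq\{0\}$ satisfies exactly one certificate, and no $Y\subseteq\{0\}$ satisfies any.*

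*Proof.* Order the coordinates $w=(i,j)$ lexicographically, call $i$ the row of $w$, and assign distinct points $a_w\in\mathbb F$ to the coordinates. Read row $i$ of $\Delta\in E$ as the coefficients of a polynomial $P_i^\Delta$ of degree less than $\ell$. Define
$$Z_w=\{\Delta:\Delta_w=0\},\qquad R_{i,w}=\{\Delta:P_i^\Delta(a_w)=0\},\qquad G_w=\bigcap_{i<\mathrm{row}(w)}R_{i,w}.$$
Call $w$ a *witness* for $Y$ if $Y$ passes $G_w$ and fails $Z_w$. If $Y\not\subseteq\{0\}$, then the first coordinate on which $Y$ does not vanish is a witness. Our certificates identify the last witness.

A certificate is indexed by a triple $(w,U,V)$. Here $w$ is a coordinate in some row $i$, and $U$ is a set of fewer than $\ell$ coordinates in later rows. Writing $U^+$ for $U$ together with the coordinates after $w$ in row $i$, the set $V$ is any subset of $U^+$. The certificate requires $Y$ to:

- pass $G_w$, all $R_{i,u}$ with $u\in U$, and all $Z_u$ with $u\in V$;
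- fail $Z_w$, all $R_{i,u}$ with $\mathrm{row}(u)>i$ and $u\notin U$, and both $Z_u$ and $G_u$ for all $u\in U^+\setminus V$.

Take $W_0$ to be the intersection of the subspaces in the first item. The bounds on codimension and length hold, and there are at most $\ell^2(\ell^2+1)^\ell4^\ell$ certificates.

Suppose $Y$ satisfies $(w,U,V)$. Then $w$ is a witness, so $Y\not\subseteq\{0\}$. No $u>w$ is a witness: if $u\in V$, then $Y$ passes $Z_u$, and otherwise $Y$ fails $G_u$. For $u\notin U^+$, the latter holds because $G_u\subseteq R_{i,u}$. So $w$ is determined by $Y$, and the requirements then determine $U$ and $V$.

Conversely, let $w$ be the last witness for $Y$, in row $i$. Let $U$ consist of the coordinates $u$ in later rows for which $Y$ passes $R_{i,u}$. Some $\Delta\in Y$ has $P_i^\Delta\ne0$, so $|U|<\ell$. Let $V$ consist of the $u\in U^+$ for which $Y$ passes $Z_u$. For $u\in U^+\setminus V$, the set $Y$ fails $G_u$, since $u$ is not a witness. Thus $Y$ satisfies $(w,U,V)$. ∎

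### 6.2 The Reduction

**Proposition 6.2.** *Fix a deterministic one-tape Turing machine $\mathcal M$. There is a constant $c_{\mathcal M}$ with the following property. Suppose that $\mathcal M$ halts within $\tau$ steps on a given input of length $N$, and that*
$$K:=k\ell^2\lambda\ \ge\ 2\log(\tau+N)+c_{\mathcal M}.$$
*Then one can construct a $k$-ambiguous Büchi automaton that accepts all trees if $\mathcal M$ rejects the input, and rejects some thin tree otherwise. The alphabet is fixed. The size and the construction time are at most $c_{\mathcal M}(NK)^{O(1)}2^{O(\ell\lambda)}$, with absolute implied constants.*

*Proof.* **Derivations.** Run $\mathcal M$ on a cyclic tape whose length is the least power of two above $2(\tau+N)$. A *fact* states that a given cell has a given content at a given time. The content includes the control state if the head is there. With times and positions in binary, a fact fits into $K$ bits. We identify $\{0,1\}^K$ with $E^k$ as a vector space over the two-element field.

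A *block* is a unary path of $K$ letters from $\{0,1\}^4$, spelling four strings $c,c_1,c_2,c_3$. It ends in a leaf, or in a ternary node whose children start further blocks. A finite tree of blocks is *well formed* if:

- in the root block, $c$ is a fact containing the accepting state;
- in a block ending in a leaf, $c$ is a true fact about time 0;
- in every other block, $c$ follows by the transition rule from $c_1,c_2,c_3$, which are facts about the same cell and its two neighbours one step earlier.

For a well-formed tree $s$, let $\mathrm{Err}(s)\subseteq E^k$ be the set of differences between a string $c_j$ of a non-leaf block and the first string of its $j$-th child. For any other finite tree, let $\mathrm{Err}(s)=E^k$. By induction on time, the facts derivable without errors are exactly the true ones. So $\mathcal M$ accepts if and only if some finite tree has $\mathrm{Err}(s)\subseteq\{0\}$.

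**Checkers.** Let $\mathrm{Err}_\kappa(s)\subseteq E$ be the projection to component $\kappa\le k$. Let $W\subseteq E$ have codimension at most $4\ell$. Having the $\kappa$-th component in $W$ is the kernel condition of a linear map $h\colon\{0,1\}^K\to\{0,1\}^{4\ell\lambda}$.

Hence a deterministic bottom-up automaton can decide whether $\mathrm{Err}_\kappa(s)$ passes $W$. In each block it computes $h$ of the four strings by running sums, and compares $h(c_j)$ with the value received from the $j$-th child. It checks well-formedness with a position counter, carry bits for the increments, and the cell position capped at $N$. It has $O(NK)\cdot2^{O(\ell\lambda)}$ states, with the first constant depending on $\mathcal M$.

We use these checkers top-down, with priority 1 on all states. A checker then has exactly one run on each finite tree, counting runs from all states, and none on infinite trees.

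**The automaton.** Add a binary letter $\#$. A *comb* is a tree $\#(s_0,\#(s_1,\dots))$ in which all $s_l$ are finite. Let $Y_\kappa$ be the set of vectors that belong to $\mathrm{Err}_\kappa(s_l)$ for infinitely many $l$. Since $E$ is finite, $Y_\kappa$ passes $W$ if and only if almost all $\mathrm{Err}_\kappa(s_l)$ do.

For each $\kappa$ and each certificate $W_0,\dots,W_r$, we build a component that accepts the combs for which $Y_\kappa$ satisfies the certificate. It guesses the least $l_0$ from which on all $\mathrm{Err}_\kappa(s_l)$ pass $W_0$. It checks that the earlier side trees are finite and, if $l_0>0$, that $\mathrm{Err}_\kappa(s_{l_0-1})$ fails $W_0$. From $l_0$ on, it keeps an index $j$, initially 1, and runs the product of the checkers for $W_0$ and $W_j$ on each side tree. It requires $W_0$ to be passed, advances $j$ cyclically whenever $W_j$ is failed, and visits priority 2 after each full cycle. This component is unambiguous.

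One more unambiguous component, of constant size, accepts the non-combs. It follows the rightmost path while the letter is $\#$ and the left subtree is finite. It must reach a node where either the letter differs from $\#$ or the left subtree is infinite. In the latter case it follows the leftmost branch of that subtree with priority 2, checking that everything to its left is finite. All remaining subtrees are read deterministically with priority 2.

Take the disjoint union of all components. By Lemma 6.1, a comb has one accepting run for each $\kappa$ with $Y_\kappa\not\subseteq\{0\}$. So the automaton is $k$-ambiguous, and it rejects exactly the combs with $\mathrm{Err}(s_l)\subseteq\{0\}$ for almost all $l$. Such a comb is thin, and one exists if and only if $\mathcal M$ accepts. The size bound follows from the bounds on certificates and checkers. ∎

## 7 Combining the Constructions

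We can now derive the main results.

**Theorem 7.1.** *Given parity tree automata $\mathcal A,\mathcal B$ of total size $n$ and a number $k\ge1$, the following can be decided in time $n^{O(k\log n)}$:*

1. *whether $L(\mathcal A)\subseteq L(\mathcal B)$, provided that $\mathcal B$ is $k$-ambiguous;*
2. *whether $\mathcal B$ accepts every thin tree in $L(\mathcal A)$, provided that $\mathcal B$ is $k$-ambiguous on thin trees.*

*The same bound holds for equivalence and universality of $k$-ambiguous automata.*

*Proof.* For (2), take $\Gamma_0=\emptyset$. For (1), solve the emptiness game of $\mathcal A$ by (F2). A positional strategy gives a full set $\Gamma_0$ of at most $n$ annotated trees, each the unfolding of a graph with at most $n$ vertices. Their types are obtained by solving the acceptance games of $\mathcal B$, which have polynomial size.

In both cases, $Q_I$ is $k$-bounded at every initial sort. The inclusion holds if and only if $\mathcal B$ accepts all trees of initial sort in $\mathbb X$; for (1), this is Proposition 4.2. By Theorem 5.6 we may replace $\mathbb X$ by $\mathbb G$. Lemmas 5.1, 5.3 and 5.7 decide the resulting question in time $n^{O(m)}=n^{O(k\log n)}$.

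Equivalence consists of two inclusions, and universality is the case of a one-state $\mathcal A$. ∎

Put $\psi(n)=\log^2n/\log\log n$.

**Theorem 7.2.** *The following hold for a fixed alphabet, both over all trees and over thin trees.*

1. *Universality of unambiguous Büchi automata is hard for $\mathrm{DTIME}(2^{O(\psi(n))})$ under polynomial-time reductions.*
2. *There is $\varepsilon>0$ such that, for every $k\ge1$, no deterministic algorithm decides universality of $k$-ambiguous Büchi automata in time $O(n^{\varepsilon k\log n/\log\log n})$.*

*Proof.* For a constant $c\ge1$, put $\ell=\lceil c\log N/\log\log N\rceil$. For large $N$ we have $\ell\lambda=O(c\log N)$ and $\ell^2\lambda\ge c^2\psi(N)$.

(1) The class is closed under complement and under passing to one-tape machines. Apply Proposition 6.2 with $k=1$ and $c$ sufficiently large.

(2) Fix $k$ and take $c=1$. By the time hierarchy theorem, some language $L$ is decidable in time $O(2^{k\psi(N)/5})$ but not in time $O(2^{k\psi(N)/6})$. A one-tape machine decides $L$ in time $\tau=O(2^{2k\psi(N)/5})$. For large $N$,
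$$2\log(\tau+N)+c_{\mathcal M}\le\tfrac45k\psi(N)+O(1)\le K,$$
so Proposition 6.2 applies. For large $N$, the automaton has size at most $N^d$, where $d\ge1$ depends on neither $k$ nor $\mathcal M$.

Now $\psi$ is eventually increasing and $\psi(N^d)\le d^2\psi(N)$. An algorithm with running time $O(2^{\varepsilon k\psi(n)})$ would therefore decide $L$ in time $N^{O(1)}+O(2^{\varepsilon d^2k\psi(N)})$. For $\varepsilon=1/(7d^2)$, this is a contradiction. ∎

In particular, for every fixed $k$, universality, inclusion and equivalence of $k$-ambiguous parity tree automata are neither in P nor EXPTIME-hard under polynomial-time reductions.

Finally, fix an analytic functor $FX=\bigsqcup_{i\in I}X^{U_i}/H_i$ with $I$ finite. We use $F$-automata, their runs and thin coalgebras as defined in [CCHK25].

**Corollary 7.3.** *Theorem 7.1 holds for parity $F$-automata, with pointed $F$-coalgebras in place of trees and thin pointed $F$-coalgebras in place of thin trees.*

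The translation to trees is given in Appendix B.

## 8 Conclusion

Bounded ambiguity lowers the cost of comparing automata on infinite trees from exponential to quasi-polynomial, and it cannot lower it to polynomial. Thin trees account for both bounds. Markings reduce the general problem to trees that are thin over finitely many fixed subtrees, and the hard instances reject only trees with a single branch from the root.

The exponents in Theorems 7.1 and 7.2 differ by a factor $\log\log n$, and we have not closed this gap. In our reduction it comes from the field size in Lemma 6.1. A version of that lemma for $\ell^2$ bits, with $2^{O(\ell)}$ efficiently constructible certificates and subspaces of codimension $O(\ell)$ over the two-element field, would make the problems complete for $\mathrm{DTIME}(2^{O(\log^2n)})$.

## References

- [BBGJK21] K. Balodis, S. Ben-David, M. Göös, S. Jain, R. Kothari. Unambiguous DNFs and Alon–Saks–Seymour. FOCS 2021.
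- [BL10] N. Bousquet, C. Löding. Equivalence and inclusion problem for strongly unambiguous Büchi automata. LATA 2010.
- [BS13] M. Bilkowski, M. Skrzypczak. Unambiguity and uniformization problems on infinite trees. CSL 2013.
- [CCHK25] A. Chernev, C. Cîrstea, H. H. Hansen, C. Kupke. Unambiguous acceptance of thin coalgebras. MFPS 2025, ENTICS 5.
- [CJKLS17] C. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. STOC 2017.
- [CK23] C. Cîrstea, C. Kupke. Measure-theoretic semantics for quantitative parity automata. CSL 2023.
- [Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42, 1995.
- [CLNW10] A. Carayol, C. Löding, D. Niwiński, I. Walukiewicz. Choice functions and well-orderings over the infinite binary tree. Cent. Eur. J. Math. 8, 2010.
- [Col15] T. Colcombet. Unambiguity in automata theory. DCFS 2015.
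- [GPW18] M. Göös, T. Pitassi, T. Watson. Deterministic communication vs. partition number. SIAM J. Comput. 47, 2018.
- [HM88] D. Hobby, R. McKenzie. *The Structure of Finite Algebras*. AMS, 1988.
- [IL12] D. Isaak, C. Löding. Efficient inclusion testing for simple classes of unambiguous ω-automata. Inf. Process. Lett. 112, 2012.
- [Jec21] I. Jecker. A Ramsey theorem for finite monoids. STACS 2021; arXiv:2101.05895.
- [Pab26] C. Pabbaraju. Optimal unambiguous DNFs and Alon–Saks–Seymour. arXiv:2608.02533, 2026.
- [Rab72] M. O. Rabin. *Automata on Infinite Objects and Church's Problem*. AMS, 1972.
- [RT21] A. Rabinovich, D. Tiferet. Ambiguity hierarchy of regular infinite tree languages. Log. Methods Comput. Sci. 17, 2021.
- [Sei90] H. Seidl. Deciding equivalence of finite tree automata. SIAM J. Comput. 19, 1990.
- [SH85] R. E. Stearns, H. B. Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. SIAM J. Comput. 14, 1985.
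- [Skr16] M. Skrzypczak. *Descriptive Set Theoretic Methods in Automata Theory*. LNCS 9802, Springer, 2016.
- [Skr18] M. Skrzypczak. Unambiguous languages exhaust the index hierarchy. ICALP 2018.
- [SW15] J. Swernofsky, M. Wehar. On the complexity of intersecting regular, context-free, and tree languages. ICALP 2015.

## Appendix

### A Detailed Proofs from Section 5

*Proof of Lemma 5.1.* Start with $\Gamma=\Gamma_0$ and $\Pi=\emptyset$. Repeatedly try the following operations, whenever the sorts match:

1. apply a constructor to trees in $\Gamma$;
2. form a one-step context with side trees in $\Gamma$;
3. form $uv$ or $ut$, for $u,v\in\Pi$ and $t\in\Gamma$;
4. form $u^\omega$, for $u\in\Pi$ with a profile $(a,j,a)$ where $j$ is even.

Keep the result if it has a pattern that no stored element has, and stop when nothing can be added. The type of each result is computable in polynomial time. For operation 4, this amounts to finding reachable cycles with even largest priority in the graph $\mathrm{tp}(u)$. There are $n^{O(m)}$ patterns and arities are bounded, so the total time is $n^{O(m)}$.

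Call a tree or context *matched* if each of its patterns is a pattern of a stored element. Operations 1–3 take matched arguments to matched results. Indeed, each state or triple of the result is justified by one state or triple of each argument. So a pattern of the result is justified by one pattern of each argument. Replace the arguments by stored elements with these patterns, and use that the procedure has stopped. In particular, every context with matched side trees is matched.

Now consider an admissible product of such contexts. It has the sort and type of some $xe^\omega$, with $x,e$ matched and $e$ idempotent. For each $p\in\mathrm{tp}(xe^\omega)$ there is a state $q$ with $p\xrightarrow{xe}q$ and an $e$-loop of even priority at $q$. Given at most $m$ states $p$, choose $u\in\Pi$ with the profile and the corresponding triples of $xe$, and $v\in\Pi$ with the profile and the corresponding loops of $e$.

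By operation 4, some $t\in\Gamma$ of the right sort has all these states $q$ in its type. By operation 3 applied to $ut$, the given pattern is stored. So the product is matched, and the lemma follows by induction on $\mathbb X$. ∎

*Proof of Lemma 5.3.* Represent $\mathrm{tp}(u)$ by a Boolean matrix indexed by pairs of a state and a priority. It has an entry from $(p,h)$ to $(q,\max(h,i))$ for every $(p,i,q)\in\mathrm{tp}(u)$ and every priority $h$. This representation preserves products, and the rows with $h=0$ show that it is injective. Its dimension is $N=O(n^2)$.

The powers of an $N\times N$ Boolean matrix are periodic from exponent $N^2$ on, with a period dividing $N!$. So the idempotent power is obtained in polynomial time by raising successively to the powers $2,3,\dots,N^2$.

Let $f$ be an idempotent power of any member of $\Pi_T$. While there is $u\in\Pi_T$ for which an idempotent power $f'$ of $fuf$ differs from $f$ in type, replace $f$ by $f'$. Since $ff'$, $f'f$ and $f'$ have the same type, the successive matrices form a chain as in (F3). The procedure therefore stops after $O(N^2)$ replacements, and $f$ is then generic. ∎

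*Proof of Lemma 5.7.* The trees in $\mathbb G$ are denoted by finite well-sorted terms over the constructors and $n^{O(m)}$ generators with known types. For a term $s$, let $v(s)_q$ count the labellings of $s$ that have $q$ at the root, respect $\delta$, and give each occurrence of a generator a state in its type. Put $\nu(s)=\sum_{q\in Q_I}v(s)_q$.

The denoted tree is accepted if and only if $\nu(s)>0$. Distinct labellings extend to distinct runs, so $\nu(s)\le k$ when $s$ has initial sort. Choose a prime $P$ with $k<P\le2k$. A term of initial sort then denotes an accepted tree if and only if
$$\prod_{j=1}^k(\nu(s)-j)\equiv0\pmod P.\tag{$*$}$$

Let $w(s)$ be the vector of all monomials of degree at most $k$ in $v(s)$, taken modulo $P$. Its dimension is at most $(n+1)^k$, and the left side of $(*)$ is linear in it. For each constructor $\sigma$, the vector $v(\sigma(s_1,\dots,s_r))$ is multilinear in the $v(s_j)$. Hence $w(\sigma(s_1,\dots,s_r))$ is multilinear in the $w(s_j)$.

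For every sort, compute a basis of the span of the vectors $w(s)$. Start from the generators, apply constructors to basis vectors, and keep each result that increases the dimension. By multilinearity, the spans are complete when no dimension increases. Finally, test $(*)$ on the bases of the initial sorts. Since $k\le m$, this takes time $n^{O(m)}$. ∎

### B Detailed Proofs from Section 7

*Proof of Corollary 7.3.* Order each $U_i$, and regard $i\in I$ as a letter of arity $|U_i|$. For an $F$-automaton $\mathcal A$, let $\mathcal A^\circ$ be the tree automaton with the same states, initial states and priorities, and with a transition $i(\phi)$ from $q$ whenever $(i,[\phi]_{H_i})\in\delta(q)$. Since $F$ is fixed, the size grows by a constant factor.

A tree $t$ determines a pointed $F$-coalgebra on its nodes, which is thin exactly when $t$ is. Every pre-run on this coalgebra maps bijectively onto the nodes. This follows by induction on depth, because pre-runs are reachable and the children of a node are distinct. A pre-run is therefore determined up to isomorphism by its labelling of the nodes with states, and distinct labellings are behaviourally inequivalent. So the accepting runs of $\mathcal A$ on this coalgebra correspond bijectively to those of $\mathcal A^\circ$ on $t$. In particular, the ambiguity hypotheses pass from $\mathcal B$ to $\mathcal B^\circ$.

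Conversely, given a pointed coalgebra, choose a representative of the transition at each state and unravel from the root. The resulting tree has a pointed morphism to the coalgebra, and it is thin if the coalgebra is thin. Acceptance is preserved and reflected by pointed morphisms [CCHK25, Section 3]. Hence each inclusion problem for $\mathcal A,\mathcal B$ has the same answer as the corresponding problem for $\mathcal A^\circ,\mathcal B^\circ$, and Theorem 7.1 applies. ∎
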